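\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{The exact cost in the Reeh--Schlieder theorem\\ at large distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Reeh--Schlieder theorem, every state of a quantum field can be
approximated by applying to the vacuum an operator localized in a double cone
of radius $R$. We determine how large this operator has to be. In any local
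quantum field theory with mass gap $m\geq 0$, in two or more space dimensions,
preparing states of energy at most $E$ at a large distance $L$ requires, in the
worst case and also generically, the norm
$\exp\big(\frac{\pi}{4R}(E+\sqrt{E^2-m^2}+o(1))L^2\big)$.
We also give explicit two-sided bounds in terms of the accuracy, and a lower
bound for the entanglement of the vacuum between distant regions. The proofs
rest on two H\"older observation estimates along complex hyperbolas.
\end{abstract}

\section{Introduction}

Let $\R^{1+d}$, $d\geq2$, be Minkowski space, with points $x=(x^0,\mathbf x)$
and product $x\cdot p=x^0p^0-\mathbf x\cdot\mathbf p$. Let $\HH$ be a complex
Hilbert space with a strongly continuous unitary group $U(x)=e^{ix\cdot P}$,
$P=(H,\mathbf P)$. For each $r>0$, let $\A_r$ be a von Neumann algebra on
$\HH$, to be read as the algebra of the double cone
$\{|x^0|+|\mathbf x|<r\}$. Write $B(x):=U(x)BU(-x)$. We assume the following,
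for all $r,r'>0$.
\begin{description}
\item[(A1)] If $B\in\A_r$ and $|x^0|+|\mathbf x|\leq r'-r$, then
$B(x)\in\A_{r'}$.
\item[(A2)] If $A\in\A_{r'}$, $B\in\A_r$ and $|\mathbf x|-|x^0|\geq r'+r$, then
$A$ commutes with $B(x)$.
\item[(A3)] The joint spectrum $\Sigma$ of $P$ lies in the cone
$\{p^0\geq|\mathbf p|\}$ and is invariant under proper orthochronous Lorentz
transformations. Moreover $\ker H=\C\Omega\neq\HH$ for a unit vector $\Omega$,
the vacuum.
\item[(A4)] $\A_r\Omega$ is dense in $\HH$.
\end{description}
The first three are usual properties of a vacuum representation. The last one is
the Reeh--Schlieder theorem \cite{RS}; it follows from the others and weak
additivity (see \cite{H}). The mass gap of the theory is
\[
m:=\inf\{\sqrt{p\cdot p}\ ;\ p\in\Sigma\setminus\{0\}\}\geq0 .
\]

Fix a radius $R>0$ and a direction $n=(0,\mathbf n)$, $|\mathbf n|=1$. For
$\Psi\in\HH$ and $L>0$, let $\Psi_L:=U(Ln)\Psi$ be the same state moved to the
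distance $L$. By (A4), the \emph{cost}
\begin{equation}\label{cost}
\CC_L(\Psi,\varepsilon):=\inf\{\|A\|\ ;\ A\in\A_R,\
\|A\Omega-\Psi_L\|\leq\varepsilon\}
\end{equation}
is finite for every $\varepsilon>0$. It has an operational meaning: the
selective operation with Kraus operator $A/\|A\|$ turns the vacuum into the
state of $A\Omega$ with probability $\|A\Omega\|^2/\|A\|^2$. The
Reeh--Schlieder theorem says nothing on the size of (\ref{cost}), and our
purpose is to find it.

\medskip

Some notation is needed. Inner products are linear in the second argument, and
$\C_+$ is the open upper half-plane. An operator is \emph{local} if it belongs
to some $\A_r$. We split $\mathbf p=p_\parallel\mathbf n+\mathbf p_\perp$ with
$\mathbf p_\perp\perp\mathbf n$. We put
\[
\Pi_E:=1_{[0,E]}(H),\qquad \HH_E:=\Pi_E\HH,\qquad
T_\Psi(E):=\|(1-\Pi_E)\Psi\| .
\]
For $\Psi\neq0$, $S(\Psi)\subset\Sigma$ is the support of the spectral measure
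of $P$ in $\Psi$, and $E(\Psi):=\sup_{S(\Psi)}p^0\in[0,\infty]$. The upper and
lower rates of $\Psi$ are
\[
\overline\kappa(\Psi):=\lim_{\varepsilon\downarrow0}\limsup_{L\to\infty}
\frac{\ln^+\CC_L(\Psi,\varepsilon)}{L^2},\qquad
\underline\kappa(\Psi):=\lim_{\varepsilon\downarrow0}\liminf_{L\to\infty}
\frac{\ln^+\CC_L(\Psi,\varepsilon)}{L^2}.
\]
In a few statements we add the Huygens principle, which holds for instance for
the free electromagnetic field when $d=3$:
\begin{description}
\item[(H)] The conclusion of (A2) also holds when $|x^0|-|\mathbf x|\geq r'+r$.
\end{description}

Our main result is Theorem~\ref{main}. In short, for every $E>m$,
\begin{equation}\label{law}
\max_{\Psi\in\HH_E}\overline\kappa(\Psi)=
\max_{\Psi\in\HH_E}\underline\kappa(\Psi)=
\kappa_E:=\frac{\pi}{4R}\Big(E+\sqrt{E^2-m^2}\Big),
\end{equation}
and both rates equal $\kappa_E$ outside a countable union of proper closed
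subspaces of $\HH_E$. Three comments go with it. First, the theory enters
(\ref{law}) only through $m$. The interaction, the number of fields and the
dimension play no role. Second, \emph{every} vector $\Psi\neq0$ satisfies
\begin{equation}\label{each}
\frac{\pi E(\Psi)}{4R}\leq\underline\kappa(\Psi)\leq\overline\kappa(\Psi)
\leq\frac{\pi E(\Psi)}{2R},
\end{equation}
and (\ref{law}) shows that neither constant can be improved. Third, the lower
bounds remain true if one only asks that the prepared state look like $\Psi_L$
to observers near the point $Ln$, whatever it does elsewhere
(Theorem~\ref{low}).

\medskip

The method is as follows. By duality, bounding the cost from above amounts to
showing that a vector which is almost orthogonal to the unit ball of $\A_R$
applied to $\Omega$ is almost orthogonal to $\Psi_L$. To do so we move a test
operator along a hyperbola. One branch passes through the double cone and the
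other through $Ln$, and the complex points between them lie in the forward
tube. The two constants theorem carries smallness from the first branch to the
second. The mass gap is exploited by treating it as a momentum in an additional
space dimension, and tilting the hyperbola into that dimension. For the lower
bound we use another hyperbola through $Ln$, whose two branches both stay
spacelike to the double cone for a long time, and we tilt it in a direction
orthogonal to $\mathbf n$. Once the two tilts are optimized, the two bounds
coincide.

\medskip

We add some notes on earlier work.
\begin{enumerate}
\item The ratio $\|A\|/\|A\Omega\|$ as the price of a Reeh--Schlieder
approximation goes back to Haag and Swieca \cite{HS}; see also \cite{H},
\cite{V}. When $m>0$, the cluster theorem \cite{F} gives a lower bound which is
exponential in $L$. By (\ref{each}) the true growth is Gaussian, with or without
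a gap.

\item The closest earlier result is due to Ber, Kenneth and Reznik \cite{BKR}
(see also \cite{BZ}). For a free scalar field, coupled to detectors in
perturbation theory, they used superoscillations to prepare remote states with
probability of order $\exp(-\omega_cL^2/t_0)$. Here $\omega_c$ is an energy
cutoff and $t_0$ is the duration of the coupling. Thus the order $EL^2/R$ first
appeared there, as the performance of one scheme. We show that this order is
attained in every theory and cannot be improved by any scheme, and we find the
constant. Explicit approximants for coherent states of a free field were given
by Falcone and Conti \cite{FC}.

\item The question of the cost was raised again by Blanco-Romero and Almenares
Mendoza \cite{BA}. They bound $\|A\|$ from below by $\|\Delta^{1/2}A\Omega\|$,
with $\Delta$ the modular operator. This is explicit for wedges \cite{BW}, and
for double cones in conformal theories \cite{HL}. In the latter case the modular
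generator is quadratic in the position, so the value $\pi E/(2R)$ is to be
expected there. We use no information on $\Delta$. To our knowledge, no
matching bounds for (\ref{cost}) were available in a general theory.

\item Passing from a H\"older observation estimate to the cost of an
approximate control is a standard scheme in control theory. We take it from
Robbiano \cite{R} and Phung, Wang and Xu \cite{PWX}; Lemma~\ref{dual} is the
analogue of \cite[Theorem 3.8]{PWX}. Our hyperbolas are modelled on the orbits
of the flows in \cite{HL} and \cite{BW}. The use of an additional dimension for
the mass is Dyson's device \cite{D}. Related comparisons between $\Delta$ and
$H$ by analytic continuation are in \cite{BDL} and \cite{L}.

\item The vacuum is entangled between any two spacelike regions \cite{HC},
\cite{VW}. Upper bounds at large distance are proved in \cite{HoS}, and lower
bounds for a free field are derived in \cite{RRS} with model detectors.
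Corollary~\ref{ent} gives an explicit lower bound under (A1)--(A4) alone.

\item We do not compute the rate of each exceptional vector of $\HH_E$, except
under (H). It is not a function of $R$, $E(\Psi)$ and $m$ alone
(Remark~\ref{exc}). We also do not claim (\ref{law}) for $d=1$, where there is
no transverse direction.
\end{enumerate}

Section 2 contains the observation estimates. In Section 3 they yield an
explicit upper bound for the cost, and in Section 4 two lower bounds. Section 5
states and proves the main theorem.

\section{Observation along hyperbolas}

For $\Phi\in\HH$, the quantity observed from the double cone is
\[
N(\Phi):=\sup\{|\langle\Phi,A\Omega\rangle|\ ;\ A\in\A_R,\ \|A\|\leq1\}.
\]
Logarithms of points of $\C_+$ have imaginary part in $(0,\pi)$. For $W>0$ and
$w\in\C_+$, put
\[
\Theta_W(w):=\frac1\pi\log\frac{W+w}{W-w},\qquad
\theta_W(w):=\im\Theta_W(w)=\frac1\pi\int_{|s|>W}\frac{\im w}{|s-w|^2}\,ds .
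\]
So $\theta_W$ is the harmonic measure of $\{s\in\R;\,|s|>W\}$, and
\begin{equation}\label{hm}
\frac{2\im w}{\pi(W+|w|)}\leq\theta_W(w)\leq\frac{2\im w}{\pi(W-|w|)}
\qquad\text{when }|w|<W .
\end{equation}
Let $u_0:=(1,\mathbf 0)$. Given $L>0$ and $\eta\geq0$, define
\begin{equation}\label{phi}
z(w):=L\,\frac{n+(w\cosh\eta)u_0}{1-w^2},\qquad
\phi(w,p):=z(w)\cdot p-\frac{mLw\sinh\eta}{1-w^2}.
\end{equation}
For the second estimate, let $r>0$. We use two choices of a unit timelike vector
$u$, a curve $x_L(t)$, a function $\Lambda_L(t)$ and a number $b$.

\medskip\noindent
\emph{First choice.} Let $u=(u^0,\mathbf u)$ satisfy $u\cdot u=1$, $u^0>0$ and
$\mathbf u\perp\mathbf n$. Suppose that $\nu:=(R+r)u^0/L<1$. With $s:=1+t/L$,
set
\begin{equation}\label{c1}
\begin{gathered}
x_L(t):=\frac L2\Big(s(u+n)-\frac1s(u-n)\Big),\qquad
b:=\frac{4(R+r)u^0}{\pi},\\
\Lambda_L(t):=\frac1\pi\log\frac{s-\nu}{s+\nu}
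+\frac1\pi\log\frac{1+\nu s}{1-\nu s}.
\end{gathered}
\end{equation}
\emph{Second choice, only under} (H). Let $u=u_0$. Suppose that
$W':=L/(R+r)-1>0$. With $w:=t/L$, set
\begin{equation}\label{c2}
x_L(t):=L\,\frac{n+wu_0}{1-w^2},\qquad b:=\frac{2(R+r)}{\pi},\qquad
\Lambda_L(t):=\Theta_{W'}(w).
\end{equation}

\begin{thm}\label{obs}
The following statements hold.
\begin{description}
\item[$(i)$] Let $0<r<R$ and $W:=1+\frac{L\cosh\eta}{R-r}$. Let $B\in\A_r$ with
$\|B\|\leq1$ and $B\Omega\perp\Omega$. Then for all $\Phi\in\HH$ and
$w\in\C_+$,
\[
|\langle\Phi,e^{i\phi(w,P)}B\Omega\rangle|\leq
\|\Phi\|^{1-\theta_W(w)}N(\Phi)^{\theta_W(w)} .
\]
\item[$(ii)$] Let $r>0$, $A\in\A_R$ and $B\in\A_r$. For either choice and all
$t\in\C_+$, the number $\vartheta:=\im\Lambda_L(t)$ lies in $(0,1)$, and
\[
\|AU(x_L(t))B\Omega\|\leq\|B\|\,\|A\Omega\|^{1-\vartheta}\|A\|^{\vartheta}.
\]
\item[$(iii)$] Fix $t\in\R$ and $r>0$. For either choice, $x_L(t)-Ln\to tu$ and
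$L^2\Lambda_L(t)\to bt$ as $L\to\infty$. For large $L$, $B(x_L(t))$ commutes
with $\A_R$ for all $B\in\A_r$.
\end{description}
\end{thm}

\begin{rem}
Statement $(i)$ quantifies the fact that $\Omega$ is cyclic for $\A_R$, and
$(ii)$ the fact that it is separating. The phase $\phi$ is the product of
$(p,m)\in\R^{1+(d+1)}$ with a point of a hyperbola which has rapidity $\eta$ in
the additional dimension.
\end{rem}

\begin{proof}[Proof of Theorem \ref{obs}]
We use the two constants theorem in the following form. Let $F$ be bounded and
holomorphic in $\C_+$, and continuous up to $\R$ except at finitely many points.
Let $I$ be a finite union of intervals, with harmonic measure $\theta$. If
$|F|\leq M_1$ on $I$ and $|F|\leq M_0$ on $\R\setminus I$, then
$|F|\leq M_0^{1-\theta}M_1^\theta$ in $\C_+$. Taking inner products extends
this to $\HH$-valued $F$.

\step{Step 1: Proof of $(i)$.}
On $\Omega^\perp$ the spectral measure of $P$ is carried by the set where
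$p^0\geq\sqrt{m^2+|\mathbf p|^2}$. For such $p$, put
$\EE(p):=p^0\cosh\eta-m\sinh\eta\geq0$. Since
\[
\EE(p)^2=(p^0)^2-m^2+(p^0\sinh\eta-m\cosh\eta)^2,
\]
we have $\EE(p)\geq|p_\parallel|$. Now
$\phi(w,p)=L(w\EE-p_\parallel)/(1-w^2)$, and partial fractions give
\begin{equation}\label{imphi}
\begin{gathered}
\phi(w,p)=\frac L2\Big(\frac{\EE-p_\parallel}{1-w}
-\frac{\EE+p_\parallel}{1+w}\Big),\\
\im\phi(w,p)=\frac{L\im w}2\Big(\frac{\EE-p_\parallel}{|1-w|^2}
+\frac{\EE+p_\parallel}{|1+w|^2}\Big).
\end{gathered}
\end{equation}
Hence $F(w):=\langle\Phi,e^{i\phi(w,P)}B\Omega\rangle$ is holomorphic in $\C_+$,
continuous up to $\R\setminus\{\pm1\}$, and bounded by $\|\Phi\|$. For real
$w$, (\ref{phi}) shows that $|F(w)|=|\langle\Phi,B(z(w))\Omega\rangle|$. If
also $|w|\geq W$, then
\[
|z^0(w)|+|\mathbf z(w)|=L\,\frac{1+|w|\cosh\eta}{w^2-1}
\leq\frac{L\cosh\eta}{|w|-1}\leq R-r .
\]
So $B(z(w))\in\A_R$ by (A1), and $|F(w)|\leq N(\Phi)$. The two constants theorem
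gives $(i)$.

\step{Step 2: Geometry of the first choice.}
The vectors $u\pm n$ are null and future directed, and $s$ and $-1/s$ belong to
$\C_+$ when $t$ does. So $\im x_L(t)$ lies in the closed forward cone. For real
$s\neq0$, write $x=x_L(t)=\frac L2((s+1/s)n+(s-1/s)u)$. Then
\[
|\mathbf x|^2-|x^0|^2=L^2,\qquad
|x^0|=\frac{Lu^0}2\Big|s-\frac1s\Big|,\qquad
|\mathbf x|\leq\frac{Lu^0}2\Big|s+\frac1s\Big| ,
\]
and therefore
\[
|\mathbf x|-|x^0|=\frac{L^2}{|\mathbf x|+|x^0|}
\geq\frac L{u^0}\min\Big\{|s|,\frac1{|s|}\Big\}.
\]
Let $I$ be the set of real $t$ with $|s|<\nu$ or $|s|>1/\nu$. By (A2),
$B(x_L(t))$ commutes with $\A_R$ for real $t\notin I$. The two fractions in
$\Lambda_L$ map $\C_+$ into itself. On the real axis they are negative exactly
for $|s|<\nu$ and for $|s|>1/\nu$, respectively. Thus $\im\Lambda_L$ is the
harmonic measure of $I$.

\step{Step 3: Geometry of the second choice.}
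Here $x_L(t)=\frac L2\big(\frac{u_0+n}{1-w}-\frac{u_0-n}{1+w}\big)$, so again
$\im x_L(t)$ lies in the closed forward cone for $t\in\C_+$. For real
$w\neq\pm1$ we have $\big||\mathbf x|-|x^0|\big|=L/(1+|w|)$. Let $I$ be the set
of real $t$ with $|w|>W'$. By (A2) and (H), $B(x_L(t))$ commutes with $\A_R$ for
real $t\notin I\cup\{\pm L\}$. The harmonic measure of $I$ is $\im\Lambda_L$.

\step{Step 4: Proof of $(ii)$ and $(iii)$.}
By (A3) and Steps 2 and 3, $F(t):=AU(x_L(t))B\Omega$ is holomorphic in $\C_+$,
bounded by $\|A\|\|B\|$, and continuous up to $\R$ away from the poles of $x_L$.
At the real points outside $I$ which are not poles,
\begin{equation}\label{comm}
F(t)=AB(x_L(t))\Omega=B(x_L(t))A\Omega ,
\end{equation}
so that $\|F(t)\|\leq\|B\|\|A\Omega\|$. This gives $(ii)$.

A fixed real $t$ is such a point when $L$ is large, and
$x_L(t)=Ln+tu+O(1/L)$. In both cases $\Lambda_L(0)=0$, and $\Lambda_L'(t)$
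equals
\[
\frac{2\nu}{\pi L}\Big(\frac1{s^2-\nu^2}+\frac1{1-\nu^2s^2}\Big)
\qquad\text{or}\qquad\frac{2W'}{\pi L(W'^2-w^2)} .
\]
So $L^2\Lambda_L'\to b$ uniformly on bounded sets, which proves $(iii)$.
\end{proof}

\section{Approximate preparation and its cost}

The next theorem is a quantitative form of the Reeh--Schlieder theorem. Its
constants are the same in all theories.

\begin{thm}\label{up}
Let $0<r<R$ and $B\in\A_r$, with $\|B\|\leq1$ and $B\Omega\perp\Omega$. Let
$E>m$, $\eta\geq0$, $0<\delta\leq\frac12$ and $E_\eta:=E\cosh\eta-m\sinh\eta$.
Suppose that $\delta^2E_\eta L\geq2$, and put
\begin{align*}
\varepsilon&:=3\delta^{-1/2}\,T_{B\Omega}(E)+2e^{-\delta^2E_\eta L/2},\\
\tau&:=\frac{\pi(1+4\delta)}{2(1-\delta)^2}\,E_\eta L
\Big(2+\frac{L\cosh\eta}{R-r}\Big).
\end{align*}
Then there is $A\in\A_R$ with $\|A\|\leq e^\tau$ and
$\|A\Omega-U(Ln)B\Omega\|\leq\varepsilon$.
\end{thm}

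The choice $\eta=0$, $\delta=\frac12$ gives a simpler statement.

\begin{cor}\label{simple}
For $B$ as above, $E>m$ and $EL\geq8$,
\[
\CC_L\big(B\Omega,\ 5T_{B\Omega}(E)+2e^{-EL/8}\big)\leq
\exp\Big(6\pi EL\Big(2+\frac L{R-r}\Big)\Big).
\]
\end{cor}

The exponent $\theta_W$ in Theorem~\ref{obs} vanishes at $w=0$, which is the
point we want to reach. Subsection 3.1 provides a filter which overcomes this,
and Subsection 3.2 completes the proof.

\subsection{A low-pass filter}

\begin{lem}\label{filter}
Let $\lambda,\mu,\delta>0$ with $\mu\delta\geq2$. Put $\zeta:=e^{-\mu\delta/2}$
and
\[
k(w):=\frac{\sin((\lambda+2\mu)w)\,\sin(\mu w)}{\pi\mu w^2}\,
e^{-\mu w^2/(2\delta)} .
\]
Let $F:\R\to\C$ be measurable with $|F|\leq1$.
\begin{description}
\item[$(a)$] $\|k\|_{L^1(\R)}\leq\sqrt{2+\lambda/\mu}$, and
$\chi(\xi):=\int_\R k(w)e^{i\xi w}dw\in[0,1]$ for all $\xi\in\R$.
\item[$(b)$] Suppose that $F|_{[-\delta,\delta]}$ extends continuously to the
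disc $\{|w|\leq\delta\}$, holomorphically inside, with
$|F(w)|\leq e^{\lambda|\im w|}$. Then $|F(0)-\int_\R kF|\leq\zeta$.
\item[$(c)$] Suppose that it extends in the same way to the upper half of the
disc, with $|F(w)|\leq e^{-(\lambda+4\mu)\im w}$. Then $|\int_\R kF|\leq\zeta$.
\end{description}
\end{lem}

\begin{proof}
$(a)$ The norm bound follows from the Cauchy--Schwarz inequality and
$\int_\R\sin^2(aw)w^{-2}dw=\pi a$. The function $\chi$ is the convolution of
the indicator of $[-\lambda-2\mu,\lambda+2\mu]$ with a uniform and a Gaussian
probability density.

For the other two parts, note that
$\int_{|w|>\delta}|k|\leq2\zeta/(\pi\mu\delta)\leq\zeta/2$. Let $\Gamma_\pm$ be
the upper and lower halves of the circle $|w|=\delta$, both run from $-\delta$
to $\delta$. On them, with $y:=|\im w|$,
\begin{equation}\label{gauss}
|e^{-\mu w^2/(2\delta)}|=\zeta e^{\mu y^2/\delta}\leq\zeta e^{\mu y}.
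\end{equation}

$(b)$ Write $k=k_++k_-$, where
\[
k_\pm(w):=\frac{e^{\pm i(\lambda+\mu)w}-e^{\pm i(\lambda+3\mu)w}}{4\pi\mu w^2}
\,e^{-\mu w^2/(2\delta)} .
\]
The function $k_+$ has a simple pole at $0$ with residue $1/(2\pi i)$. Hence
\[
\int_{-\delta}^\delta kF=\int_{\Gamma_-}kF
=F(0)+\int_{\Gamma_+}k_+F+\int_{\Gamma_-}k_-F .
\]
By (\ref{gauss}), $|k_\pm F|\leq\zeta/(2\pi\mu\delta^2)$ on $\Gamma_\pm$. So the
last two integrals contribute at most $\zeta/(\mu\delta)\leq\zeta/2$.

$(c)$ We have $\int_{-\delta}^\delta kF=\int_{\Gamma_+}kF$. On $\Gamma_+$ the
product of the two sines has modulus at most $e^{(\lambda+3\mu)y}$, so
$|kF|\leq\zeta/(\pi\mu\delta^2)$ by (\ref{gauss}). The contribution is again at
most $\zeta/2$.
\end{proof}

\subsection{Duality and proof of Theorem \ref{up}}

\begin{lem}\label{dual}
Let $\Xi\in\HH$ and $M,\varepsilon>0$. There is $A\in\A_R$ with $\|A\|\leq M$
and $\|A\Omega-\Xi\|\leq\varepsilon$ if and only if
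\begin{equation}\label{dualineq}
|\langle\Phi,\Xi\rangle|\leq MN(\Phi)+\varepsilon\|\Phi\|
\qquad\text{for all }\Phi\in\HH .
\end{equation}
\end{lem}

\begin{proof}
Consider the set of all $A\Omega+\Xi'$ with $A\in\A_R$, $\|A\|\leq M$ and
$\|\Xi'\|\leq\varepsilon$. It is convex and balanced. It is weakly compact,
because the unit ball of $\A_R$ is compact in the weak operator topology. Its
support function is the right side of (\ref{dualineq}). The Hahn--Banach theorem
gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{up}]
Take $k$ from Lemma~\ref{filter} with $\lambda:=E_\eta L/(1-\delta)^2$ and
$\mu:=\delta\lambda$. Then $\mu\delta\geq2$,
$\zeta\leq e^{-\delta^2E_\eta L/2}$ and $1+\|k\|_{L^1}\leq3\delta^{-1/2}$. With
$W$ as in Theorem~\ref{obs}$(i)$,
\begin{equation}\label{tau}
\tau=\tfrac\pi2(W+1)(\lambda+4\mu).
\end{equation}
Put $\Xi:=U(Ln)B\Omega=e^{i\phi(0,P)}B\Omega$ and
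$Z:=\int_\R k(w)e^{i\phi(w,P)}B\Omega\,dw$.

\step{Step 1: $Z$ is close to $\Xi$.}
Let $\sqrt{m^2+|\mathbf p|^2}\leq p^0\leq E$. Then
$|p_\parallel|\leq\EE(p)\leq E_\eta$, and (\ref{imphi}) gives
$|\im\phi(w,p)|\leq\lambda|\im w|$ for $|w|\leq\delta$. By
Lemma~\ref{filter}$(b)$,
\[
\Big|e^{i\phi(0,p)}-\int_\R k(w)e^{i\phi(w,p)}dw\Big|\leq\zeta .
\]
For $p^0>E$ the left side is at most $1+\|k\|_{L^1}$. The spectral theorem
yields
\begin{equation}\label{close}
\|\Xi-Z\|\leq\zeta+3\delta^{-1/2}T_{B\Omega}(E).
\end{equation}

\step{Step 2: The inequality (\ref{dualineq}) holds with $M=e^\tau$.}
We may assume $\|\Phi\|=1$. If $N(\Phi)\geq e^{-\tau}$, it follows from
$\|\Xi\|\leq1$. Otherwise let $F(w):=\langle\Phi,e^{i\phi(w,P)}B\Omega\rangle$.
By Theorem~\ref{obs}$(i)$, (\ref{hm}) and (\ref{tau}),
\[
|F(w)|\leq e^{-\tau\theta_W(w)}\leq e^{-(\lambda+4\mu)\im w}
\qquad(w\in\C_+,\ |w|\leq\delta).
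\]
Lemma~\ref{filter}$(c)$ gives $|\langle\Phi,Z\rangle|\leq\zeta$, and then
$|\langle\Phi,\Xi\rangle|\leq\varepsilon$ by (\ref{close}). Lemma~\ref{dual}
now provides $A$.
\end{proof}

\section{Lower bounds for the cost}

We first describe what can be produced far away with a given norm.

\begin{thm}\label{low}
Let $c\geq0$, $L_j\to\infty$ and $A_j\in\A_R$, with $\|A_j\|\leq e^{cL_j^2}$ and
$\sup_j\|A_j\Omega\|<\infty$. Put $\Phi_j:=U(-L_jn)A_j\Omega$. Let $\Psi\neq0$,
and suppose that one of the following holds:
\begin{description}
\item[$(a)$] $\Phi_j\to\Psi$ weakly in $\HH$;
\item[$(b)$] $\langle\Phi_j,Y\Phi_j\rangle\to\langle\Psi,Y\Psi\rangle$ for every
local operator $Y$.
\end{description}
Then $p^0+|\mathbf p_\perp|\leq4Rc/\pi$ on $S(\Psi)$. Under {\rm(H)}, also
$p^0\leq2Rc/\pi$ on $S(\Psi)$.
\end{thm}

The second result holds at a fixed distance and is a converse to
Corollary~\ref{simple}.

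\begin{thm}\label{acc}
Let $r>0$, $\ell:=L-R-r>0$, and $B\in\A_r$ with $\|B\|\leq1$. If $E>0$ and
$0<\varepsilon<T_{B\Omega}(E)-3e^{-E\ell/64}$, then
$\CC_L(B\Omega,\varepsilon)\geq e^{\pi E\ell/8}$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item Case $(b)$ covers all selective operations with Kraus operators
$K_i\in\A_R$. Let $Q:=\sum K_i^*K_i\leq1$, and let
$q:=\langle\Omega,Q\Omega\rangle$ be the probability of success. On the
commutant of $\A_R$, the conditional state is that of $A\Omega$ with
$A:=(Q/q)^{1/2}$, and $\|A\|\leq q^{-1/2}$. So the conclusion of
Theorem~\ref{low} applies to all operations with $q_j\geq e^{-2cL_j^2}$.

\item Let $B$ be as in Theorem~\ref{up} and fix $L>R+r$. Corollary~\ref{simple}
and Theorem~\ref{acc} tie the dependence on $\varepsilon$ to the energy tail.
If $T_{B\Omega}(E)\asymp E^{-\alpha}$ for large $E$, with $\alpha>0$, then
$\ln\CC_L(B\Omega,\varepsilon)\asymp\varepsilon^{-1/\alpha}$ as
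$\varepsilon\to0$. If $\ln(1/T_{B\Omega}(E))\asymp E^\alpha$ with
$0<\alpha<1$, then
$\ln\CC_L(B\Omega,\varepsilon)\asymp(\ln\frac1\varepsilon)^{1/\alpha}$.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{low}]
\textit{Step 1: The vectors $Y\Psi$, with $Y$ local, are dense.}
This is standard, and we recall the argument. The projection $X$ onto their
closure commutes with all local operators. So for local $Y$ and real $t$,
\[
\langle X\Omega,e^{itH}Y\Omega\rangle=\langle Y^*\Omega,e^{-itH}X\Omega\rangle .
\]
The two sides have bounded holomorphic extensions to the upper and to the lower
half-plane, respectively. By Liouville's theorem they are constant. By (A4),
$e^{-itH}X\Omega=X\Omega$, so $X\Omega\in\C\Omega$. By (A4) again, $X$ is a
scalar. Since $\Psi\neq0$, $X=1$.

\step{Step 2: A bounded sequence of holomorphic functions.}
Fix $r>0$ and one of the choices (\ref{c1}), (\ref{c2}). Let $B\in\A_r$ be such
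that $x\mapsto B(x)$ is norm continuous. The vectors $B^*\Omega$ obtained in
this way are dense. Indeed, one can take $B=\int g(x)B_0(x)dx$, with
$B_0\in\A_{r/2}$ and $g$ a mollifier of small support. For large $j$ define
\[
G_j(t):=e^{icL_j^2\Lambda_{L_j}(t)}\,U(-L_jn)A_jU(x_{L_j}(t))B\Omega .
\]
This function is holomorphic in $\C_+$, and continuous up to $\R$ except at
finitely many points. By Theorem~\ref{obs}$(ii)$,
\begin{equation}\label{unif}
\|G_j(t)\|\leq\|B\|\max\{1,\sup\nolimits_i\|A_i\Omega\|\}.
\end{equation}
By Theorem~\ref{obs}$(iii)$ and (\ref{comm}), for each real $t$,
\begin{equation}\label{lim}
\|G_j(t)-e^{icbt}B(tu)\Phi_j\|\to0 .
\end{equation}

\step{Step 3: Passage to the limit.}
Let $f\in C_c^\infty(0,\infty)$ and $\psi(t):=\int f(\xi)e^{i\xi t}d\xi$. The
function $\psi$ is entire and is $O((1+|t|)^{-2})$ in the closed upper
half-plane. By Cauchy's theorem, $\int_\R\psi(t)G_j(t)dt=0$. Take the inner
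product with $\Omega$ in case $(a)$, and with $Y\Phi_j$, $Y$ local, in case
$(b)$. The operator $Y^*B(tu)$ is local. So (\ref{unif}), (\ref{lim}) and
dominated convergence give
\begin{equation}\label{zero}
\int_\R\psi(t)e^{icbt}\langle\Xi,B(tu)\Psi\rangle\,dt=0 ,
\end{equation}
with $\Xi=\Omega$ in case $(a)$ and $\Xi=Y\Psi$ in case $(b)$. By Step 1,
(\ref{zero}) holds with $\Xi=\Omega$ in both cases.

\step{Step 4: Conclusion.}
We have $\langle\Omega,B(tu)\Psi\rangle=\langle B^*\Omega,e^{-itu\cdot
P}\Psi\rangle$. By Fourier inversion, (\ref{zero}) reads
$\langle B^*\Omega,f(u\cdot P-cb)\Psi\rangle=0$. Varying $B$ and $f$, we get
\[
u\cdot p\leq cb\qquad\text{for all }p\in S(\Psi).
\]
In the first choice, $u=u^0(1,\mathbf v)$ with arbitrary
$\mathbf v\perp\mathbf n$, $|\mathbf v|<1$. The inequality becomes
$p^0-\mathbf v\cdot\mathbf p_\perp\leq4(R+r)c/\pi$. Take the supremum over
$\mathbf v$ and let $r\to0$. Under (H), the second choice gives
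$p^0\leq2(R+r)c/\pi$, and again we let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acc}]
The hypothesis forces $\varepsilon<1$ and $E\ell>32$. Put $\Xi:=U(Ln)B\Omega$
and $\tau:=\pi E\ell/8$. Suppose that $A\in\A_R$ satisfies $\|A\|\leq e^\tau$
and $\|A\Omega-\Xi\|\leq\varepsilon$.

\step{Step 1: Continuation in time.}
The function $F(t):=\langle A\Omega,e^{itH}\Xi\rangle$ is holomorphic in $\C_+$,
and continuous and bounded by $2$ on its closure. For $t\in[-\ell,\ell]$, (A2)
gives
\[
F(t)=\langle B(Ln)^*\Omega,e^{-itH}A^*\Omega\rangle .
\]
The right side is holomorphic and bounded by $e^\tau$ in the lower half-plane.
Thus $F$ continues holomorphically across $(-\ell,\ell)$. The two constants
theorem and (\ref{hm}) give
\[
|F(t)|\leq2e^{4\tau|\im t|/(\pi\ell)}=2e^{E|\im t|/2}
\qquad\text{for }|t|\leq\ell/2 .
\]

\step{Step 2: Filtering.}
Use Lemma~\ref{filter} with $\lambda=E/2$, $\mu=E/8$ and $\delta=\ell/2$, so
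that $\zeta=e^{-E\ell/32}$. Part $(b)$, applied to $F/2$, gives
$|\langle A\Omega,(1-\chi(H))\Xi\rangle|\leq2\zeta$. Part $(c)$, applied to
$e^{i\xi t}$, gives $\chi(\xi)\leq\zeta$ for $\xi\geq E$. Let
$a:=\langle\Xi,(1-\chi(H))\Xi\rangle^{1/2}$. Since $0\leq\chi\leq1$, we have
$\|(1-\chi(H))\Xi\|\leq a$. Therefore
\[
a^2\leq2\zeta+\varepsilon a,\qquad T_{B\Omega}(E)^2\leq a^2+\zeta .
\]
It follows that $a\leq\varepsilon+\sqrt{2\zeta}$ and
$T_{B\Omega}(E)\leq\varepsilon+3\sqrt\zeta$. This contradicts the hypothesis.
\end{proof}

\section{Main result}

We now put the two bounds together. The rate $\kappa_E$ was defined in
(\ref{law}).

\begin{thm}\label{main}
Assume {\rm(A1)--(A4)} and let $E>m$.
\begin{description}
\item[$(i)$] For every $\Psi\in\HH$ and every $\varepsilon>T_\Psi(E)$,
\[
\limsup_{L\to\infty}\frac{\ln^+\CC_L(\Psi,\varepsilon)}{L^2}\leq
\frac{\pi}{4R}\Big(E+\sqrt{E^2-m^2}\Big)=\kappa_E .
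\]
In particular, $\overline\kappa\leq\kappa_E$ on $\HH_E$.
\item[$(ii)$] For every $\Psi\neq0$,
\[
\underline\kappa(\Psi)\geq\frac{\pi}{4R}\sup_{p\in S(\Psi)}
\big(p^0+|\mathbf p_\perp|\big).
\]
\item[$(iii)$] $\underline\kappa(\Psi)=\overline\kappa(\Psi)=\kappa_E$ for all
$\Psi\in\HH_E$ outside a countable union of proper closed subspaces of $\HH_E$.
\item[$(iv)$] Every $\Psi\neq0$ satisfies {\rm(\ref{each})}. Under {\rm(H)},
every $\Psi\neq0$ satisfies
$\underline\kappa(\Psi)=\overline\kappa(\Psi)=\pi E(\Psi)/(2R)$.
\end{description}
\end{thm}

\begin{proof}
\textit{Step 1: Proof of $(i)$.}
Fix $0<r<R$, $\eta\geq0$ and $0<\delta\leq\frac12$. Choose $\varepsilon'>0$ with
\[
T_\Psi(E)+(1+3\delta^{-1/2})\varepsilon'<\varepsilon .
\]
Write $\Pi_E\Psi=\alpha\Omega+\Psi'$ with $\Psi'\in\HH_E$, $\Psi'\perp\Omega$.
By (A4) there is $B\in\A_r$ with $\|B\Omega-\Psi'\|\leq\varepsilon'$.
Subtracting $\langle\Omega,B\Omega\rangle1$ from $B$ does not increase this
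distance, so we may assume $B\Omega\perp\Omega$. Also
$T_{B\Omega}(E)\leq\varepsilon'$. Apply Theorem~\ref{up} to $B/\beta$, where
$\beta:=1+\|B\|$ does not depend on $L$. For large $L$ we get $A\in\A_R$ with
$\|A\|\leq\beta e^\tau$ and
\[
\|(A+\alpha1)\Omega-\Psi_L\|\leq T_\Psi(E)+(1+3\delta^{-1/2})\varepsilon'
+2\beta e^{-\delta^2E_\eta L/2}\leq\varepsilon .
\]
Hence
\[
\limsup_{L\to\infty}\frac{\ln^+\CC_L(\Psi,\varepsilon)}{L^2}\leq
\frac{\pi(1+4\delta)}{2(1-\delta)^2}\,\frac{E_\eta\cosh\eta}{R-r}.
\]
The left side does not depend on $r$, $\delta$ or $\eta$. Let $r,\delta\to0$,
and choose $\eta$ with $\tanh2\eta=m/E$. Then
\[
2E_\eta\cosh\eta=E+E\cosh2\eta-m\sinh2\eta=E+\sqrt{E^2-m^2},
\]
which gives $(i)$.

\step{Step 2: Proof of $(ii)$.}
Let $c>0$ be smaller than the right side of $(ii)$. (If there is no such $c$,
there is nothing to prove.) The open set
$V:=\{p;\ p^0+|\mathbf p_\perp|>4Rc/\pi\}$ meets $S(\Psi)$, so we can fix
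$0<\varepsilon<\|1_V(P)\Psi\|$. Suppose that
$\liminf_LL^{-2}\ln^+\CC_L(\Psi,\varepsilon)<c$. Then there are $L_j\to\infty$
and $A_j\in\A_R$ with $\|A_j\|\leq e^{cL_j^2}$ and
$\|U(-L_jn)A_j\Omega-\Psi\|\leq\varepsilon$. A subsequence of
$U(-L_jn)A_j\Omega$ converges weakly to some $\Phi$, and
$\|\Phi-\Psi\|\leq\varepsilon$. By Theorem~\ref{low}, $1_V(P)\Phi=0$. Thus
$\|1_V(P)\Psi\|\leq\varepsilon$, a contradiction. So
$\underline\kappa(\Psi)\geq c$.

\step{Step 3: The spectrum contains the extremal momenta.}
Since $d\geq2$, there is a unit vector $\mathbf n'\perp\mathbf n$. We claim that
\[
p(E'):=\big(E',\sqrt{E'^2-m^2}\,\mathbf n'\big)\in\Sigma
\qquad\text{for all }E'>m .
\]
Take points of $\Sigma\setminus\{0\}$ with masses $m_j\to m$. For $d\geq2$, each
set $\{p\cdot p=m_j^2,\ p^0>0\}$ is a single orbit of the proper orthochronous
Lorentz group, even if $m_j=0$. By (A3),
$(E',(E'^2-m_j^2)^{1/2}\mathbf n')\in\Sigma$ for large $j$. The claim follows
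because $\Sigma$ is closed.

\step{Step 4: Proof of $(iii)$.}
For $j\geq1$, the open set
\[
V_j:=\Big\{p\ ;\ p^0<E,\quad
\frac\pi{4R}\big(p^0+|\mathbf p_\perp|\big)>\kappa_E-\frac1j\Big\}
\]
contains $p(E')$ when $E'<E$ is close to $E$. By Step 3, $1_{V_j}(P)$ is a
nonzero projection with range in $\HH_E$. Its kernel in $\HH_E$ is thus a proper
closed subspace. If $\Psi\in\HH_E$ lies in none of these kernels, then
$\underline\kappa(\Psi)\geq\kappa_E$ by $(ii)$, while
$\overline\kappa(\Psi)\leq\kappa_E$ by $(i)$. Such vectors exist by Baire's
theorem, so (\ref{law}) follows as well.

\step{Step 5: Proof of $(iv)$.}
If $\Psi\in\C\Omega$, the cost is at most $\|\Psi\|$ and all terms vanish.
Otherwise $E(\Psi)\geq m$. The lower bound in (\ref{each}) follows from $(ii)$.
If $E(\Psi)<\infty$, the upper bound follows from $(i)$ on letting
$E\downarrow E(\Psi)$, since $\kappa_E\leq\pi E/(2R)$. Under (H), repeat Step 2
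with $V:=\{p;\ p^0>2Rc/\pi\}$ and the last assertion of Theorem~\ref{low}. This
gives $\underline\kappa(\Psi)\geq\pi E(\Psi)/(2R)$.
\end{proof}

\begin{rem}\label{exc}
By $(i)$ and $(ii)$, the infimum of either rate over $\HH\setminus\C\Omega$ is
$\pi m/(4R)$. The exceptional set in $(iii)$ can contain vectors with
$E(\Psi)=E$. To see this, take the tensor product of a theory with gap
$m_1\in(0,E)$ and a theory with gap $0$. The product has gap $0$, but the
vectors $\Psi\otimes\Omega$ obey the smaller upper bound of the first factor.
\end{rem}

We end with the application to entanglement. Call a bilinear form $\sigma$ on
$\A_R\times\A_R$ \emph{separable} if it is a pointwise limit of convex
combinations of forms $\varphi_1(A)\varphi_2(B)$, with $\varphi_1,\varphi_2$
states of $\A_R$. For $L\geq2R$, set
\[
\mathcal D_L:=\inf_{\sigma\text{ separable}}\ \sup_{\|A\|,\|B\|\leq1}
\big|\langle\Omega,AB(Ln)\Omega\rangle-\sigma(A,B)\big| .
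\]
This is a lower bound for the norm distance from the vacuum, restricted to the
two double cones, to the separable states.

\begin{cor}\label{ent}
Under {\rm(A1)--(A4)}, \
$\displaystyle\liminf_{L\to\infty}L^{-2}\ln\mathcal D_L\geq-\frac{\pi m}{2R}$.
\end{cor}

\begin{proof}
Fix $E>m$.

\step{Step 1: There is $B\in\A_R$ with $\|B\|=1$ and
$\|\Pi_EB^*\Omega\|>\|B\Omega\|$.}
If not, $B\Omega\mapsto\Pi_EB^*\Omega$ extends to an antilinear contraction $J$
of $\HH$. For $B\in\A_{R/2}$ and real $|t|\leq R/2$, (A1) gives
\[
Je^{i\bar tH}B\Omega=e^{itH}\Pi_EB^*\Omega .
\]
The left side is bounded and holomorphic in the lower half-plane, and continuous
up to $\R$. The right side is entire, and bounded in $\C_+$. Since they agree on
an interval, they agree in the lower half-plane, and so the right side is
constant. Thus $\Pi_EB^*\Omega\in\C\Omega$, and $\HH_E=\C\Omega$ by (A4). This
contradicts Step 3 of the previous proof.

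\step{Step 2: Violation of a separability inequality.}
By the Cauchy--Schwarz inequality, every separable $\sigma$ satisfies
\[
|\sigma(A,B)|^2\leq\sigma(A^*A,1)\,\sigma(1,B^*B).
\]
This is the criterion of Hillery and Zubairy \cite{HZ}. Take $B$ from Step 1,
and put $\gamma:=\|\Pi_EB^*\Omega\|$ and $\Psi:=\gamma^{-1}\Pi_EB^*\Omega$. Fix
$\varepsilon>0$ with $\gamma-\varepsilon>(1+\varepsilon)\|B\Omega\|$, and
$c>\kappa_E$. For large $L$, Theorem~\ref{main}$(i)$ gives $A\in\A_R$ with
$\|A\|\leq M:=e^{cL^2}$ and $\|A\Omega-\Psi_L\|\leq\varepsilon$. By (A2),
\[
|\langle\Omega,AB(Ln)\Omega\rangle|=|\langle U(Ln)B^*\Omega,A\Omega\rangle|
\geq\gamma-\varepsilon .
\]
The definition of $\mathcal D_L$ now yields
\[
\gamma-\varepsilon-M\mathcal D_L\leq
\big((1+\varepsilon)^2+M^2\mathcal D_L\big)^{1/2}
\big(\|B\Omega\|^2+\mathcal D_L\big)^{1/2}.
\]
By the choice of $\varepsilon$, and since $M\geq1$, the product
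$M^2\mathcal D_L$ is bounded below by a positive constant independent of $L$.
Hence $\liminf_LL^{-2}\ln\mathcal D_L\geq-2c$. Let $c\downarrow\kappa_E$ and
then $E\downarrow m$.
\end{proof}

\end{document}
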